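\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cau}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Degenerate Floquet Spectra and Sharp Discreteness Criteria for Periodic Equations of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies when the Floquet exponents of a periodic functional differential equation of mixed type are discrete. Lentjes and de Wolff recently obtained discreteness under the assumption that their characteristic operator is invertible at some point, and left open whether this assumption can fail. We prove that all $T$-periodic systems of dimension $n$ with shifts in $r\Z$ have discrete Floquet spectrum if and only if $r\geq nT$. For every $r<nT$ we construct a system, with analytic coefficients and invertible advanced and retarded coefficient matrices, for which every complex number is a Floquet exponent. Hence the spectral gap hypothesis of Hupkes and Verduyn Lunel is false in general, and it cannot be removed from their center manifold theorem. With smooth coefficients, we extend the classification to arbitrary finite sets of shifts, apart from one scalar family. We also show that the known smallness constant $1/e$ is optimal, and we prove discreteness at every period for several classes of nearest neighbour equations.
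\end{abstract}

\section{Introduction}\label{sec:intro}
Floquet theory describes the dynamics near a periodic orbit by a set of complex numbers, and most of its applications need this set to be discrete. For an ordinary differential equation, discreteness holds because the monodromy operator is a matrix. For a classical delay equation, it holds because a power of this operator is compact \cite{HVL93}. Neither argument applies to the functional differential equation of mixed type
\begin{equation}\tag{MFDE}\label{MFDE}
\dot x(t)=L(t)x_t,\qquad t\in\R,
\end{equation}
whose initial value problem is in general ill-posed \cite{HSS}. Here $r_-<0<r_+$, the segment $x_t(\theta)=x(t+\theta)$ belongs to $X=C([r_-,r_+],\C^n)$, and $L\in C_T(\R,\mathcal L(X,\C^n))$ is continuous and $T$-periodic, with $T>0$. The most important case is
\begin{equation}\tag{MFDE$_R$}\label{MR}
\dot x(t)=\sum_{\theta\in R}A_\theta(t)x(t+\theta),
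\end{equation}
where $R\subset\R$ is a finite set of \emph{shifts} and the matrices $A_\theta$ are continuous and $T$-periodic. Wave trains in lattices with nearest neighbour coupling lead to the special form
\begin{equation}\tag{NN}\label{NN}
\dot x(t)=A_-(t)x(t-r)+A_0(t)x(t)+A_+(t)x(t+r),\qquad r>0.
\end{equation}
A number $z\in\C$ is a \emph{Floquet exponent} if there is a solution $e^{zt}q(t)$ with $q\neq0$ of period $T$. Equivalently, the \emph{characteristic operator}
\[
(\Delta(z)q)(t)=\dot q(t)+zq(t)-L(t)[\theta\mapsto e^{z\theta}q(t+\theta)],
\]
which maps $C_T^1(\R,\C^n)$ to $C_T(\R,\C^n)$, has a nontrivial kernel. We write $\rho(\Delta)$ for the set of $z$ at which $\Delta(z)$ is invertible.

A Floquet theory for equations with deviating argument was developed by Kuchment \cite{Ku79,Ku93}, using holomorphic families of Fredholm operators. Later, Hupkes and Verduyn Lunel \cite{HVL08} constructed finite-dimensional center manifolds near periodic solutions of mixed type. They had to assume a gap in the Floquet spectrum around the imaginary axis, their hypothesis (HF), which they verified for certain equations whose shifts are rationally related to the period. Recently, Lentjes and de Wolff \cite[Section 4.3]{LdW} related $\Delta$ to the operator $(\mathcal A\varphi)(t)=\varphi(t)'-\dot\varphi(t)$ on $C_T(\R,X)$. Its domain consists of those $\varphi\in C^1_T(\R,X)$ for which $\varphi(t)'\in X$ and $\varphi(t)'(0)=L(t)\varphi(t)$ for all $t$. They proved the following result: \emph{if $\rho(\Delta)\neq\emptyset$, then $\sigma(\mathcal A)$ is the set of Floquet exponents and consists of isolated eigenvalues of finite type.} In particular, (HF) then holds. They verified the assumption when $\|L\|_\infty\min\{-r_-,r_+\}<1/e$. They left open whether $\rho(\Delta)$ can be empty, and asked for further necessary and sufficient conditions.

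Our main result (Theorem~\ref{thm:main}) is the sharp criterion
\[
\left.\begin{array}{c}\rho(\Delta)\neq\emptyset\text{ for every $T$-periodic system}\\ \text{of dimension $n$ with shifts in $r\Z$}\end{array}\right\}
\quad\Longleftrightarrow\quad r\geq nT .
\]
No rational relation between $r$ and $T$ is assumed. For every $r<nT$, the criterion fails for an equation \eqref{NN} that has analytic coefficients and satisfies $\det A_\pm(t)\neq0$ for all $t$. Throughout, \emph{analytic} means real-analytic in $t$ with complex values.

\subsection{Challenges and overview}
The alternative behind our results is recalled in Section~\ref{sec:alt}: either the Floquet exponents are discrete, or they fill $\C$. The second case occurs whenever a nonzero solution decays faster than every exponential in both time directions. Three difficulties then have to be overcome.

The first is to prove discreteness without a smallness condition. In Section~\ref{sec:pos} we obtain the bound $r\geq nT$ by counting eigenvalues. We also treat \eqref{NN} at every period when $A_+$ is constant and diagonalizable, or scalar, real and nowhere zero. For this we let $\Re z\to\infty$, following the idea of Thomas \cite{Th} for periodic Schr\"odinger operators.

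The second is to find examples that do not exploit vanishing coefficients. If $A_\pm$ may vanish on intervals, a compactly supported solution is easy to arrange. Such solutions are excluded by the uniqueness and atomicity assumptions that are customary in the theory \cite{HSS,MPVL}, so one might hope that these assumptions, or analyticity, imply (HF). Section~\ref{sec:analytic} shows that they do not. Our tool is the dressing method for nonlocal Riemann--Hilbert problems of Zakharov and Manakov \cite{ZM}, with kernels similar to those of Widom \cite{Wi} for the Toda lattice. The new point is a choice of jump conditions for which the coefficients are periodic and an integral of the wave function is a rapidly decaying solution. No result on integrable systems is needed in the proof.

The third arises when the set $R$ is prescribed, since it need not contain any short shifts. In Section~\ref{sec:shifts} we simulate short shifts exactly by means of long ones. This gives a classification for all $R$ when $n\geq2$, and for all symmetric $R$ when $n=1$. One non-symmetric scalar family remains undecided. It is listed in Section~\ref{sec:concl}, together with the other questions that we leave open.

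\section{The spectral alternative}\label{sec:alt}
We write $\omega=2\pi/T$, $Gq=\dot q$ and $(S_\theta q)(t)=q(t+\theta)$. We also write $\Delta(z)=G+z-C(z)$, which defines the bounded operator $C(z)$ on $C_T(\R,\C^n)$.

\begin{definition}
Equation \eqref{MFDE} is \emph{degenerate} if every $z\in\C$ is a Floquet exponent. A function $x$ on $\R$ is \emph{rapidly decaying} if $e^{\eta|t|}x(t)$ is bounded for every $\eta>0$.\hfill$\lozenge$
\end{definition}

The alternative in the next result is standard, compare \cite{Ku79,Ku93}.

\begin{proposition}\label{prop:alt}
Either $\rho(\Delta)=\emptyset$ and \eqref{MFDE} is degenerate, or $\rho(\Delta)\neq\emptyset$ and the Floquet exponents are isolated and of finite type. In both cases $\sigma(\mathcal A)=\sigma_p(\mathcal A)$ is the set of Floquet exponents.
\end{proposition}
\begin{proof}
The map $G+1:C^1_T\to C_T$ is an isomorphism. The difference $\Delta(z)-(G+1)$ is entire in $z$, and it is compact from $C_T^1$ to $C_T$ by the Arzel\`a--Ascoli theorem. Hence $\Delta(z)$ is Fredholm of index zero, and $\C\setminus\rho(\Delta)$ is the set of Floquet exponents. The alternative now follows from the analytic Fredholm theorem \cite[Corollary XI.8.4]{GGK}. If $\rho(\Delta)\ne\emptyset$, the last claim is the theorem of \cite{LdW} quoted above. Otherwise, for every $z$ there is a $q\ne0$ with $\Delta(z)q=0$, and $\varphi(t)(\theta)=e^{z\theta}q(t+\theta)$ satisfies $\mathcal A\varphi=z\varphi$.
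\end{proof}

The set of exponents is invariant under translation by $i\omega$. Therefore (HF) holds if and only if the equation is not degenerate.

\begin{lemma}\label{lem:decay}
If \eqref{MFDE} has a nonzero rapidly decaying solution, then it is degenerate.
\end{lemma}
\begin{proof}
Let $x$ be such a solution. By the equation, $\dot x$ decays rapidly as well. Thus $q_z(t)=\sum_{k\in\Z}e^{-z(t+kT)}x(t+kT)$ belongs to $C_T^1$, and $e^{zt}q_z(t)$ is a solution. The entire function $z\mapsto\int_0^Tq_z(t)\,dt=\int_\R e^{-zt}x(t)\,dt$ does not vanish identically. Hence there are uncountably many Floquet exponents, and Proposition~\ref{prop:alt} applies.
\end{proof}

The next lemma trades period for dimension.

\begin{lemma}\label{lem:fold}
Let $0\in R$. Suppose that a scalar equation with shifts in $R$ and $nT$-periodic coefficients $a_\theta$ has a nonzero rapidly decaying solution. Then the same is true for some $T$-periodic system \eqref{MR} of dimension $n$. If the $a_\theta$ are smooth, analytic or real, then so are the $A_\theta$. If $\theta\neq0$ and $a_\theta$ has no zeros, then $\det A_\theta$ has no zeros.
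\end{lemma}
\begin{proof}
Let $e_0,\dots,e_{n-1}$ be the standard basis, with indices modulo $n$. Choose $\Pi\in SO(n)$ with $\Pi e_k=\pm e_{k-1}$, and write $\Pi=e^{TB}$ with $B$ real and skew-symmetric. The matrices $D_\theta(t)=\operatorname{diag}(a_\theta(t+kT))_{k=0}^{n-1}$ satisfy $D_\theta(t+T)=\Pi D_\theta(t)\Pi^{-1}$. Therefore
\[
A_\theta(t)=e^{-tB}D_\theta(t)e^{(t+\theta)B}\quad(\theta\ne0),\qquad A_0(t)=e^{-tB}D_0(t)e^{tB}-B
\]
are $T$-periodic. If $x$ solves the scalar equation, then $x(t)e^{-tB}e_0$ solves this system.
\end{proof}

\section{Sufficient conditions for discreteness}\label{sec:pos}
For \eqref{MR}, the operator $C(z)=\sum_\theta e^{z\theta}A_\theta S_\theta$ is also bounded on the Hilbert space $H=L^2(\R/T\Z,\C^n)$, on which $G$ is skew-adjoint.

\subsection{Shifts in a coarse lattice}
\begin{proposition}\label{prop:coarse}
If $R\subset r\Z$ and $r\geq nT$, then \eqref{MR} is not degenerate.
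\end{proposition}
\begin{proof}
Assume that $R\subset r\Z$ and that the equation is degenerate. We show that $r<nT$.

\textbf{Step 1: $r\le nT$.} Put $C=C(0)$, and note that $C(2\pi ik/r)=C$ for all $k\in\Z$. Fix $w>\|C\|$, and consider on $H$ the compact operator
\[
K=(w+G-C)^{-1}=(w+G)^{-1}\big(I-C(w+G)^{-1}\big)^{-1}.
\]
Since $2\pi ik/r$ is a Floquet exponent, $(w-2\pi ik/r)^{-1}$ is an eigenvalue of $K$ for every $k$. Let $\nu_1\geq\nu_2\geq\cdots$ be the moduli of these eigenvalues, so that $\nu_j\sim r/(\pi j)$. The singular values $s_j$ of $(w+G)^{-1}$ are the numbers $|w+i\omega k|^{-1}$, each repeated $n$ times, so that $s_j\sim nT/(\pi j)$. The $j$th singular value of $K$ is at most $(1-\|C\|/w)^{-1}s_j$.

Weyl's inequality \cite[Chapter VI]{GGK} states that the product of the $N$ largest moduli of eigenvalues of a compact operator is at most the product of its $N$ largest singular values. Hence
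\[
\Big(\prod_{j=1}^N\frac{\nu_j}{s_j}\Big)^{1/N}\leq(1-\|C\|/w)^{-1}.
\]
Letting $N\to\infty$ and then $w\to\infty$ gives $r\leq nT$.

\textbf{Step 2: $r\neq nT$.} Suppose that $r=nT$. All shifts are then multiples of $T$. Thus a Floquet solution with exponent $z$ solves the ordinary differential equation
\[
\dot x=\sum_{\theta\in R}\mu^{\theta/r}A_\theta(t)x,\qquad\mu=e^{zr},
\]
and $e^{zT}$ is an eigenvalue of its monodromy matrix $\Phi(\mu)$. As $z$ runs through the solutions of $e^{zr}=\mu$, the number $e^{zT}$ runs through all $n$th roots of $\mu$. Hence $\det\Phi(\mu)=(-1)^{n-1}\mu$ for all $\mu\ne0$. By Liouville's formula, however, $\det\Phi(\mu)$ is the exponential of a Laurent polynomial in $\mu$. It therefore has winding number zero along $|\mu|=1$, which is a contradiction.
\end{proof}

\subsection{The optimal smallness constant}
We next extend the smallness condition of \cite{LdW} to its endpoint, and show that it cannot be extended further.

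\begin{proposition}\label{prop:small}
Let $r_*=\min\{-r_-,r_+\}$.
\begin{enumerate}
\item If $\|L\|_\infty r_*\leq1/e$, then \eqref{MFDE} is not degenerate.
\item If $\ell r_*>1/e$ and $T$ is large enough, then there is a degenerate scalar equation with shifts $r_\pm$, smooth real coefficients and $\|L\|_\infty\le\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, we may assume by time reversal that $r_*=r_+$. Take $z=\xi+i\pi/T$ with $\xi=1/r_+$. From
\[
((G+z)^{-1}f)(t)=(1-e^{-zT})^{-1}\int_0^Te^{-zs}f(t-s)\,ds
\]
we find $\|(G+z)^{-1}\|\le r_+\tanh(\xi T/2)<r_+$ on $C_T$. Since $\|C(z)\|\leq e\|L\|_\infty\leq 1/r_+$, the operator $\Delta(z)$ is invertible.

For the second claim, put $u=1$ on $[0,\infty)$, and solve $\dot u(t)=\ell u(t+r_+)$ backwards from $t=0$. Every solution of $\dot y(t)=-\ell y(t-r_+)$ oscillates when $\ell r_+>1/e$, see \cite[Chapter 2]{GL}. Hence $u$ has a largest zero $t_0<0$. Redefine $u=0$ on $(-\infty,t_0]$, so that $0\le\dot u\leq\ell u(\cdot+r_+)$ almost everywhere.

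These inequalities survive convolution with a nonnegative mollifier. If the support of the mollifier is small enough, then the mollified function, still called $u$, satisfies $u(\cdot+r_+)>0$ near the support of $\dot u$. Thus $\dot u=b\,u(\cdot+r_+)$, where $b$ is smooth, has compact support and satisfies $0\le b\le\ell$. By reflection we obtain in the same way a function $v$ that falls from $1$ to $0$ and satisfies $\dot v=a\,v(\cdot+r_-)$ with $|a|\le\ell$.

Translate $v$ and $a$ so far to the right that the supports of $a$ and $b$ are more than $r_+-r_-$ apart. Then $x=uv$ has compact support and solves $\dot x=a\,x(\cdot+r_-)+b\,x(\cdot+r_+)$. For large $T$, this remains true when $a$ and $b$ are replaced by their $T$-periodizations, and these satisfy $|a|+|b|\le\ell$. Now apply Lemma~\ref{lem:decay}.
\end{proof}

\subsection{Nearest neighbour equations}
For $\beta\in\C$ put $p_\beta(\zeta)=\zeta-\beta e^{r\zeta}$. The operator $G+z-\beta e^{rz}S_r$ multiplies $e^{i\omega kt}$ by $p_\beta(z+i\omega k)$.

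\begin{lemma}\label{lem:symbol}
Let $\xi>0$, $M=|\beta|e^{r\xi}$ and $\max\{1,\xi\}\le W\le M/4$. Then the set $\{y\in\R:|p_\beta(\xi+iy)|<W\}$ has measure at most $c_rW^2/M$, where $c_r$ depends only on $r$.
\end{lemma}
\begin{proof}
On this set we have $|iy-\beta e^{r\xi}e^{iry}|<2W$. Taking moduli and real parts gives $\big||y|-M\big|<2W$ and $|\cos(ry+\arg\beta)|<2W/M$. The first condition confines $y$ to $O(W)$ periods of the cosine. In each of them, the second condition holds on a set of measure $O(W/M)$.
\end{proof}

We use this together with the fact that a set of measure less than $\omega$ misses some progression $y_0+\omega\Z$.

\begin{theorem}\label{thm:NN}
Equation \eqref{NN} is not degenerate in each of the following cases:
\begin{enumerate}
\item $A_+$ is constant and diagonalizable.
\item $n=1$, and $A_+$ is $C^1$, real and nowhere zero.
\item $n=1$, $r/T\notin\mathbb Q$, and $A_+$ is $C^1$, nowhere zero and of winding number zero.
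\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to find one $z$ for which $\Delta(z)$ is injective. Write $\xi=\Re z$.

In the first case, assume that $A_+=\operatorname{diag}(\beta_j)$. Apply Lemma~\ref{lem:symbol} with $W=\xi$ to each $\beta_j\neq0$, and note that $|p_0(\xi+iy)|\geq\xi$. For large $\xi$ we can then choose $\Im z$ such that $|p_{\beta_j}(z+i\omega k)|\ge\xi$ for all $j$ and $k$. The other terms of $\Delta(z)$ stay bounded on $H$ as $\xi\to\infty$, so $\Delta(z)$ is injective.

In the other two cases, write $A_+=\beta e^h$, where $\beta\ne0$ is constant and $h\in C_T^1$ has mean zero. In the second case we take $\beta$ and $h$ real. Let $v\in C_T^1$ and $f=v-S_rv$. The substitution $x=e^v\tilde x$ preserves the Floquet exponents, and it replaces the coefficients by
\begin{equation}\label{eq:gauge}
\tilde A_-=A_-e^{S_{-r}f},\qquad\tilde A_0=A_0-\dot v,\qquad\tilde A_+=\beta e^{h-f}.
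\end{equation}

\textbf{Rational $r/T$.} Here $A_+$ is real, and $S_r^N=I$ for some $N\geq1$. The choice $v=-\frac1N\sum_{j=0}^{N-1}jS_r^jh$ gives $h-f=\frac1N\sum_{j=0}^{N-1}S_r^jh$. Hence $\tilde A_+$ is real, has no zeros and commutes with $S_r$. Fix $\Im z$ such that $\Re(e^{ir\Im z}\varsigma)\neq0$ for all $N$th roots of unity $\varsigma$. The eigenspaces of $S_r$ in $H$ are orthogonal, and they are invariant under $G$ and $\tilde A_+$. On the eigenspace of $\varsigma$,
\[
\big|\Re\langle(G-e^{rz}\tilde A_+S_r)q,q\rangle\big|=|\Re(e^{rz}\varsigma)|\int_0^T|\tilde A_+||q|^2\,dt\geq c\,e^{r\xi}\|q\|^2,
\]
with $c>0$ independent of $\xi$. The remaining terms of the characteristic operator are $O(\xi)$, so it is injective for large $\xi$.

\textbf{Irrational $\alpha=r/T$.} Let $N$ run through the denominators of the convergents of $\alpha$. Then $\operatorname{dist}(k\alpha,\Z)\geq1/(2N)$ for $0<|k|<N$. The points $k\alpha$ with $|k|<N/2$ are therefore $1/(2N)$-separated modulo $1$, and so
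\begin{equation}\label{eq:smalldiv}
\sum_{0<|k|<N/2}|1-e^{2\pi ik\alpha}|^{-2}=O(N^2).
\end{equation}
Let $f$ be a de la Vall\'ee Poussin mean of $h$, of degree less than $N/2$ and comparable to $N$. Then $f$ has mean zero and $\|\dot f\|_{L^2}\le\|\dot h\|_{L^2}$. Since $h\in C^1$, Jackson's theorem gives $\|h-f\|_\infty=o(1/N)$, see \cite[Section III.13]{Zy}. Solve $v-S_rv=f$ by Fourier series. By \eqref{eq:smalldiv} and the Cauchy--Schwarz inequality, $\|\dot v\|_\infty\le c_1N$ with $c_1$ independent of $N$.

Fix $\kappa>0$ with $c_r\kappa^2<\omega$, and then $c_2>0$ with $\kappa c_2>2c_1$. Define $\xi$ by $M=|\beta|e^{r\xi}=c_2^2N^2$. For large $N$, Lemma~\ref{lem:symbol} applies with $W=\kappa c_2N$. It provides a value of $\Im z$ for which $G+z-\beta e^{rz}S_r$ is bounded below by $2c_1N$ on $H$. By \eqref{eq:gauge}, the remaining terms have norm at most
\[
c_1N+M\,o(1/N)+O(1)=c_1N+o(N).
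\]
Hence the characteristic operator is injective for large $N$.
\end{proof}

The first case contains the linearizations around wave trains of the discrete Nagumo and FitzHugh--Nagumo equations, for every nonzero speed and every period.

\section{Degenerate equations with analytic coefficients}\label{sec:analytic}
In Sections~\ref{sub:RH} and \ref{sub:constr} we take $n=1$, $r=1$ and $T>1$, so that $0<\omega<2\pi$.

\subsection{A nonlocal Riemann--Hilbert problem}\label{sub:RH}
We introduce an auxiliary variable $s\in\C$ and write $\lambda=e^{i\omega s}$. Let $\Gamma_\pm$ be the vertical line $\Re s=\mp\frac14$, oriented downwards. Denote by $\mathcal H$ the space of pairs $g=(g_+,g_-)$ with the following property: $g_\pm$ is holomorphic on some vertical strip around $\Gamma_\pm$, and decays there faster than every exponential as $|\Im s|\to\infty$. This space is invariant under $\partial_s$ and under multiplication by $\lambda^{\pm1}$. For $g\in L^1(\Gamma_+)\oplus L^1(\Gamma_-)$ and $\Re s\notin\pm\frac14+T\Z$, put
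\[
(\Cau g)(s)=\frac1T\sum_\pm\int_{\Gamma_\pm}\frac{g_\pm(s')\,ds'}{1-e^{i\omega(s-s')}},\qquad J(g)=\frac1T\sum_\pm\int_{\Gamma_\pm}g_\pm(s')\,ds'.
\]
The kernel is bounded as long as $\Re(s-s')$ stays away from $T\Z$. We write $[f]$ for the jump of a function $f$ across $\Gamma_\pm$, that is, its limit from larger $\Re s$ minus its limit from smaller $\Re s$.

\begin{lemma}\label{lem:cauchy}
Let $g\in\mathcal H$. Then $\Cau g$ continues holomorphically across $\Gamma_\pm$ from either side, and $[\Cau g]=g_\pm$ on $\Gamma_\pm$. Moreover,
\[
\partial_s\Cau g=\Cau\partial_sg,\qquad\lambda\,\Cau g=\Cau(\lambda g)-J(\lambda g),\qquad\lambda^{-1}\Cau g=\Cau(\lambda^{-1}g)+\lambda^{-1}J(g).
\]
\end{lemma}
\begin{proof}
The continuations are obtained by moving the line of integration. The jump follows from the residue theorem, since the kernel, including the factor $1/T$, has principal part $1/(2\pi i(s'-s))$ at $s'=s$. The first identity is an integration by parts. With $\lambda'=e^{i\omega s'}$, the kernel equals $\lambda'/(\lambda'-\lambda)$. The second identity thus follows from
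\[
\lambda\,\frac{\lambda'}{\lambda'-\lambda}=\lambda'\,\frac{\lambda'}{\lambda'-\lambda}-\lambda'.
\]
The third is the second applied to $\lambda^{-1}g$.
\end{proof}

Let $\Lambda>0$ be a large parameter, and consider the entire function
\[
\psi_0(t,s)=\exp\Big(-\frac{i\omega}2(t-s)^2+\Lambda\cos\omega s\Big).
\]
With $\nu=i\Lambda\omega/2$, a direct computation gives
\begin{equation}\label{eq:bare}
(\partial_t+\partial_s)\psi_0=\nu(\lambda-\lambda^{-1})\psi_0,\qquad\psi_0(t\pm1,s)=e^{-i\omega/2\mp i\omega t}\lambda^{\pm1}\psi_0(t,s).
\end{equation}
Shifting $s$ instead of $t$ produces the factors
\[
w_\pm(t,s):=\frac{\psi_0(t,s\pm1)}{\psi_0(t,s)}=\exp\Big(\pm i\omega(t-s)-\frac{i\omega}2-2\Lambda\sin\frac\omega2\,\sin\big(\omega(\tfrac12\pm s)\big)\Big),
\]
which are $T$-periodic in $t$.

Fix $0<\delta<\min\{\frac18,\frac{T-1}4\}$, and let $V_\pm$ be the strip $|\Re s\pm\frac14|<\delta$. On $V_\pm$ we have $\frac18<\frac12\pm\Re s<\frac38$. Since $0<\omega<2\pi$, there is a $\kappa>0$, independent of $\Lambda$, such that
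\begin{equation}\label{eq:w}
|w_\pm(t,s)|\le\exp\big(\omega+\omega|\Im s|-\kappa\Lambda\cosh(\omega\Im s)\big),\qquad s\in V_\pm,\ |\Im t|<1.
\end{equation}
Define an operator $\mathcal K_t$ on $L^1(\Gamma_+)\oplus L^1(\Gamma_-)$ by
\[
(\mathcal K_tg)_\pm(s)=\pm w_\pm(t,s)\,(\Cau g)(s\pm1).
\]

\begin{lemma}\label{lem:RH}
Let $\Lambda$ be large enough. Then $\|\mathcal K_t\|\le\frac12$ for $|\Im t|<1$. Furthermore, there are holomorphic functions $g_\pm$ on $\{|\Im t|<1\}\times V_\pm$, $T$-periodic in $t$ and with $g(t,\cdot),\partial_tg(t,\cdot)\in\mathcal H$, such that $m(t,\cdot)=1+\Cau g(t,\cdot)$ satisfies
\begin{equation}\label{eq:RH}
[m](t,s)=\pm w_\pm(t,s)\,m(t,s\pm1),\qquad s\in\Gamma_\pm.
\end{equation}
As $\Lambda\to\infty$, we have $m\to1$ and $J(g)\to0$, uniformly in $t$ and $s$.
\end{lemma}
\begin{proof}
If $s\in V_\pm$ and $s'\in\Gamma_+\cup\Gamma_-$, then $\Re(s\pm1-s')$ lies within $\delta$ of $\pm1$ or of $\pm\frac12$. Because $T>1$, it has distance at least $\delta$ from $T\Z$. Hence
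\begin{equation}\label{eq:Cbound}
|(\Cau g)(s\pm1)|\le c\,\|g\|_{L^1},\qquad s\in V_\pm,
\end{equation}
with $c$ independent of $\Lambda$. By \eqref{eq:w}, the $L^1$-norm of $w_\pm(t,\cdot)$ along vertical lines in $V_\pm$ tends to zero uniformly as $\Lambda\to\infty$. Thus $\|\mathcal K_t\|\to0$.

The operator $\mathcal K_t$ is holomorphic and $T$-periodic in $t$, because $t$ enters only through the factors $e^{\pm i\omega t}$. Therefore
\[
g(t,\cdot)=(I-\mathcal K_t)^{-1}\big(w_+(t,\cdot),-w_-(t,\cdot)\big)
\]
is a holomorphic and $T$-periodic function of $t$ with values in $L^1$, and its norm tends to zero as $\Lambda\to\infty$. It satisfies
\[
g_\pm(t,s)=\pm w_\pm(t,s)\big(1+(\Cau g(t,\cdot))(s\pm1)\big).
\]
The right-hand side is jointly holomorphic for $|\Im t|<1$ and $s\in V_\pm$. By \eqref{eq:Cbound}, it is bounded by $2|w_\pm|$ when $\Lambda$ is large. Hence $g(t,\cdot)\in\mathcal H$, and Cauchy's estimate gives $\partial_tg(t,\cdot)\in\mathcal H$. Now \eqref{eq:RH} follows from Lemma~\ref{lem:cauchy}.

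It remains to estimate $m-1=\Cau g$. If $s$ lies within $\delta/4$ of $\Gamma_\pm+T\Z$, we first move $\Gamma_\pm$ by $\delta/2$ away from the nearby pole of the kernel. In all cases the kernel is then bounded by a constant that depends only on $\delta$ and $T$. The bound $|g_\pm|\le2|w_\pm|$ now gives $m\to1$ uniformly.
\end{proof}

Moving the lines in this way also shows that the one-sided continuations of $m$ are jointly holomorphic in $(t,s)$. This justifies the differentiations below.

\subsection{Construction of the coefficients and the solution}\label{sub:constr}
\begin{proposition}\label{prop:scalar}
For every $T>1$ there are analytic, $T$-periodic and nowhere vanishing functions $a$ and $b$ such that
\[
\dot x(t)=a(t)x(t-1)+b(t)x(t+1)
\]
has a nonzero analytic solution satisfying $|x(t)|\le\exp(-|t|\log|t|+O(|t|))$ as $|t|\to\infty$.
\end{proposition}
\begin{proof}
Take $\Lambda$ large and put $\psi=m\psi_0$.

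\textbf{Step 1: the jump relation.} By \eqref{eq:RH} and the definition of $w_\pm$,
\begin{equation}\label{eq:jump}
[\psi](t,s)=\pm\psi(t,s\pm1),\qquad s\in\Gamma_\pm.
\end{equation}
This relation is linear and has constant coefficients. By the identity theorem, it holds between the holomorphic continuations in a neighbourhood of $\Gamma_\pm$. It is therefore also satisfied by $\psi(t+1,s)$, by $\psi(t-1,s)$ and by $(\partial_t+\partial_s)\psi$.

\textbf{Step 2: the equation for $\psi$.} Put $m_0(t)=1+J(g(t,\cdot))$ and $m_1(t)=J(\lambda g(t,\cdot))$. Both functions are analytic and $T$-periodic, and $m_0$ has no zeros since it is close to $1$. For fixed $t$, let $\equiv$ denote equality of functions of $s$ modulo $\Cau\mathcal H$. By \eqref{eq:bare} and Lemma~\ref{lem:cauchy},
\begin{align*}
\psi(t,s)/\psi_0(t,s)&\equiv1,\\
\psi(t+1,s)/\psi_0(t,s)&\equiv e^{-i\omega/2-i\omega t}\big(\lambda-m_1(t+1)\big),\\
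\psi(t-1,s)/\psi_0(t,s)&\equiv e^{-i\omega/2+i\omega t}\,m_0(t-1)\lambda^{-1},\\
\big((\partial_t+\partial_s)\psi\big)(t,s)/\psi_0(t,s)&\equiv\nu\big(\lambda-m_1(t)-m_0(t)\lambda^{-1}\big).
\end{align*}
In the last line we used $(\partial_t+\partial_s)m=\Cau(\partial_tg+\partial_sg)$. Define
\[
a(t)=-\nu e^{-i\omega(t-1/2)}\frac{m_0(t)}{m_0(t-1)},\qquad b(t)=\nu e^{i\omega(t+1/2)},
\]
and $c(t)=\nu\big(m_1(t+1)-m_1(t)\big)$. Consider
\[
\Psi(t,s)=(\partial_t+\partial_s)\psi(t,s)-a(t)\psi(t-1,s)-c(t)\psi(t,s)-b(t)\psi(t+1,s).
\]
The coefficients of $\lambda$, $1$ and $\lambda^{-1}$ cancel, so $\Psi(t,\cdot)=\psi_0(t,\cdot)\,\Cau h$ for some $h\in\mathcal H$. By Step 1, $\Psi$ satisfies \eqref{eq:jump}. After division by $\psi_0(t,s)$, this relation reads $h=\mathcal K_th$. Since $\|\mathcal K_t\|\le\frac12$, we conclude that $h=0$, and hence $\Psi=0$.

\textbf{Step 3: the solution.} For $\eta\in\R$ put
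\[
x_\eta(t)=\int_{-3/4}^{3/4}\psi(t,u+i\eta)\,du.
\]
As $T>1$, the integrand jumps only at $u=-\frac14$ and $u=\frac14$. By \eqref{eq:jump}, these jumps equal $\psi(t,\frac34+i\eta)$ and $-\psi(t,-\frac34+i\eta)$, respectively. Integrating over the three subintervals separately, we find that the jumps cancel the boundary terms:
\[
\int_{-3/4}^{3/4}(\partial_s\psi)(t,u+i\eta)\,du=0.
\]
This has two consequences. First, $\partial_\eta x_\eta=0$, so that $x:=x_\eta$ does not depend on $\eta$. Second, integration of $\Psi=0$ yields
\[
\dot x(t)=a(t)x(t-1)+c(t)x(t)+b(t)x(t+1).
\]
Moreover, $x$ is holomorphic for $|\Im t|<1$.

\textbf{Step 4: decay and nontriviality.} For real $t$ we have
\[
|\psi_0(t,u+i\eta)|\le\exp\big(-\omega\eta(t-u)+\Lambda\cosh\omega\eta\big),
\]
and $|m|\le2$. The choice $\omega\eta=\operatorname{sgn}(t)\log|t|$ gives the stated decay. Next,
\[
x(0)=\int_{-3/4}^{3/4}m(0,u)\,e^{-i\omega u^2/2}\,e^{\Lambda\cos\omega u}\,du.
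\]
On this interval, $\cos\omega u$ attains its maximum only at $u=0$, and $m\to1$ uniformly as $\Lambda\to\infty$. Hence $x(0)\big/\int_{-3/4}^{3/4}e^{\Lambda\cos\omega u}\,du\to1$, and so $x(0)\ne0$ for large $\Lambda$.

Finally, $c$ has mean zero, so it has an analytic $T$-periodic primitive $v$. The substitution $x=e^v\tilde x$ removes the term $c(t)x(t)$ and preserves all other properties.
\end{proof}

\subsection{The threshold theorem}
We can now combine the two halves of the argument.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $T,r>0$. The following statements are equivalent:
\begin{enumerate}
\item $r\geq nT$.
\item For every $T$-periodic system \eqref{MR} of dimension $n$ with $R\subset r\Z$, we have $\rho(\Delta)\neq\emptyset$, the Floquet exponents are isolated and of finite type, and \emph{(HF)} holds.
\item Every $T$-periodic system \eqref{NN} of dimension $n$, with analytic coefficients and with $\det A_\pm(t)\neq0$ for all $t$, satisfies \emph{(HF)}.
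\end{enumerate}
If $r<nT$, then some system as in the third statement has $\rho(\Delta)=\emptyset$ and $\sigma_p(\mathcal A)=\C$.
\end{theorem}
\begin{proof}
The first statement implies the second by Propositions~\ref{prop:coarse} and \ref{prop:alt}, and the second clearly implies the third. Now let $r<nT$. Apply Proposition~\ref{prop:scalar} with period $nT/r>1$, rescale time by $r$, and apply Lemma~\ref{lem:fold}. This gives a system as in the third statement with a nonzero rapidly decaying solution. Lemma~\ref{lem:decay} and Proposition~\ref{prop:alt} complete the proof.
\end{proof}

\begin{remark}\label{rem:real}
The number $r$ may be taken arbitrarily small. Hence there is no choice of $n$, $T$ and $r_\pm$ for which the assumption $\rho(\Delta)\ne\emptyset$ in \cite{LdW} can be dropped.

In Proposition~\ref{prop:scalar}, the coefficient $b$ has winding number one. By Theorem~\ref{thm:NN} it cannot be made real, and for irrational $T$ its winding number cannot be zero. Separating real and imaginary parts, however, gives a degenerate real analytic system of dimension two with $\det A_\pm>0$. Thus two is the smallest dimension in which a real analytic equation \eqref{NN} with invertible $A_\pm$ can be degenerate.\hfill$\lozenge$
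\end{remark}

The next result shows that the center manifold theorem of \cite{HVL08} is false without (HF).

\begin{corollary}
For every $T>1$ there is an autonomous equation in $\R^4$ with shifts $0,\pm1$ and a $T$-periodic orbit, near which the equation is analytic, with the following property. For no neighbourhood of the orbit does a finite-dimensional $C^1$-manifold contain the segments of all solutions that stay in this neighbourhood for all time.
\end{corollary}
\begin{proof}
Let $a$, $b$ and $x$ be as in Proposition~\ref{prop:scalar}. For $(w,y)\in\C^2$ with $w\neq0$, consider
\[
\dot w=(i\omega+1-|w|^2)w,\qquad\dot y(t)=a\Big(\frac{\arg w(t)}\omega\Big)y(t-1)+b\Big(\frac{\arg w(t)}\omega\Big)y(t+1).
\]
This system has the periodic solution $(e^{i\omega t},0)$. For every $N$ and all small $\gamma_1,\dots,\gamma_N\in\C$, the solution $\big(e^{i\omega t},\sum_k\gamma_kx(t+kT)\big)$ stays close to it for all time. The translates of $x$ are linearly independent, as one sees by taking Fourier transforms. By analyticity, their restrictions to $[-1,1]$ are independent as well. The segments in question therefore contain balls of every finite dimension.
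\end{proof}

\section{Equations with prescribed shifts}\label{sec:shifts}
We now fix a finite set $R$ with $0\in R$ and $\min R<0<\max R$. Let $\langle R\rangle$ be the group generated by $R$, and let $\Sigma$ be the set of finite sums of elements of $R$.

If $\langle R\rangle=r\Z$, then $\Sigma=r\Z$. Indeed, each nonzero $\theta\in R$ has a positive multiple that cancels a positive multiple of an element of the opposite sign, so $-\theta\in\Sigma$. If $\langle R\rangle$ is dense, then two elements of opposite sign have an irrational ratio, and $\Sigma$ is dense by Kronecker's theorem.

\subsection{Coefficients supported in short windows}
Let $P\subset\R$ be a finite union of cosets of $T\Z$, and let $\varepsilon>0$ be smaller than all gaps of $P$. We work with rapidly decaying sequences $y:P\to\C^n$. Put $(Uy)(p)=y(p^+)$, where $p^+$ is the successor of $p$ in $P$. For $p,p+\theta\in P$ define
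\[
(E_{p,\theta}y)(p')=\begin{cases}y(p'+\theta),&p'\in p+T\Z,\\0,&\text{otherwise.}\end{cases}
\]
Then $E_{p,\theta}E_{p',\theta'}=E_{p,\theta+\theta'}$ if $p+\theta-p'\in T\Z$, and this product vanishes otherwise.

Let $\mathfrak g$ be the finite-dimensional span of the operators $BE_{p,\theta}$ with $B\in\C^{n\times n}$ and $\theta\in R$. Its elements are bounded on every exponentially weighted space $\ell^\infty(P)$. A \emph{control} is a function $Q\in C_c^\infty((0,\varepsilon),\mathfrak g)$, and its \emph{propagator} is the map $y(0)\mapsto y(\varepsilon)$ defined by $y'=Q(\tau)y$. Controls can be rescaled in time, concatenated and reversed. Hence the propagators form a group $\mathcal G$, which contains $e^Y$ for all $Y\in\mathfrak g$.

\begin{lemma}\label{lem:window}
If $\Phi y=Uy$ for some $\Phi\in\mathcal G$ and some rapidly decaying $y\ne0$, then an equation \eqref{MR} with smooth coefficients has a nonzero rapidly decaying solution.
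\end{lemma}
\begin{proof}
Let $Q(\tau)=\sum B_{p,\theta}(\tau)E_{p,\theta}$ be a control with propagator $\Phi$, where $p$ runs through representatives of $P$ modulo $T$. Define $A_\theta(p+kT+\tau)=B_{p,\theta}(\tau)$ for $k\in\Z$ and $0<\tau<\varepsilon$, and $A_\theta=0$ elsewhere. Let $y(\tau)$ solve $y'=Qy$ with $y(0)=y$. For $p\in P$, put $x(p+\tau)=y(\tau)(p)$ when $0\le\tau\le\varepsilon$, and let $x$ be constant on $[p+\varepsilon,p^+]$. This is consistent because $\Phi y=Uy$, and $x$ is the required solution.
\end{proof}

\begin{lemma}\label{lem:contour}
Let $Y,D_1,\dots,D_k\in\mathfrak g$, where the $D_j$ commute and $Y^2=D_jY=0$. Then $I+Yf(D_1,\dots,D_k)\in\mathcal G$ for every polynomial $f$.
\end{lemma}
\begin{proof}
Let $D$ be a linear combination of the $D_j$. Consider the control $Q=u'D+\chi Y$, where $u,\chi\in C_c^\infty((0,\varepsilon),\C)$. The substitution $y=e^{uD}\tilde y$ gives $\tilde y'=\chi Ye^{uD}\tilde y$. Any product of two operators of the form $Ye^{uD}$ vanishes, so the propagator is
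\[
I+Y\int_0^\varepsilon\chi(\tau)e^{u(\tau)D}\,d\tau .
\]
Choose $u$ such that on some subinterval it runs once around the unit circle and is constant near the ends of this subinterval. Take $\chi=\gamma\,l!\,(2\pi i)^{-1}u^{-l-1}u'$ there and $\chi=0$ elsewhere, where $\gamma\in\C$ and $l\geq0$. By Cauchy's formula, the propagator is $I+\gamma YD^l$. Finally, powers of linear forms span all polynomials, and $(I+Yf_1)(I+Yf_2)=I+Y(f_1+f_2)$.
\end{proof}

\subsection{Simulation of short shifts}
In this subsection $n=1$.

\begin{definition}
A number $\theta\in\langle R\rangle\setminus T\Z$ is \emph{admissible} if there is a finite set $F$, with $\{0,\theta\}\subset F\subset\langle R\rangle$, such that $I+\gamma E_{p,\theta}\in\mathcal G$ for all $\gamma\in\C$, all $P$, and all $p$ with $p+F\subset P$.\hfill$\lozenge$
\end{definition}

\begin{lemma}\label{lem:rules}
The following statements hold:
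\begin{enumerate}
\item If $\theta\in R\setminus T\Z$ and $\theta_1,\dots,\theta_k\in R\cap T\Z$ with $k\ge0$, then $\theta+\theta_1+\dots+\theta_k$ is admissible.
\item If $\theta$ and $\theta'$ are admissible and $\theta+\theta'\notin T\Z$, then $\theta+\theta'$ is admissible.
\item If $\theta$, $-\theta$ and $\theta'$ are admissible and lie in $\frac T2+T\Z$, then $\theta'+2\theta$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:contour} with $Y=E_{p,\theta}$ and $D_j=E_{p+\theta,\theta_j}$. The other two are the usual relations between elementary matrices. For the second, put $Y=\gamma E_{p,\theta}$ and $Z=E_{p+\theta,\theta'}$. Then $Y^2=Z^2=ZY=0$, and hence
\[
(I+Y)(I+Z)(I-Y)(I-Z)=I+YZ=I+\gamma E_{p,\theta+\theta'}.
\]
For the third, put $Y=E_{p,\theta}$ and $Z=E_{p+\theta,-\theta}$. The element
\[
W=(I+Y)(I-Z)(I+Y)=I-E_{p,0}-E_{p+\theta,0}+Y-Z
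\]
of $\mathcal G$ satisfies $WE_{p+\theta,\theta'}W^{-1}=-YE_{p+\theta,\theta'}Y=-E_{p,\theta'+2\theta}$. In each case, we take for $F$ the union of the translated sets needed for the factors.
\end{proof}

\begin{proposition}\label{prop:short}
Suppose that $\langle R\rangle$ is dense, or that $\langle R\rangle=r\Z$ with $r<T$. If $r=T/2$, suppose in addition that $R=-R$. Then a scalar equation \eqref{MR} with smooth coefficients has a nonzero rapidly decaying solution.
\end{proposition}
\begin{proof}
We first find admissible numbers $\theta_+\in(0,T)$ and $\theta_-\in(-T,0)$, and then use them to build the solution.

\textbf{Step 1: the case $R\not\subset\frac T2\Z$.} We claim that a sum $\theta_1+\dots+\theta_k\notin T\Z$ of admissible numbers is admissible whenever $2\theta_1\notin T\Z$. We use induction on $k$ and the second rule of Lemma~\ref{lem:rules}, which settles $k\le2$. Let $k\geq3$. If $\theta_i+\theta_j\notin T\Z$ for some $2\le i<j$, we merge these two terms. Suppose instead that all such sums lie in $T\Z$.
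\begin{itemize}
\item If $k=3$, then $(\theta_1+\theta_2)+(\theta_1+\theta_3)\notin T\Z$. One of the two brackets is therefore admissible, and we are back in the case $k=2$.
\item If $k\ge4$, then $2\theta_2=(\theta_2+\theta_3)+(\theta_2+\theta_4)-(\theta_3+\theta_4)\in T\Z$. Thus $2(\theta_1+\theta_2)\notin T\Z$, and we merge $\theta_1$ with $\theta_2$.
\end{itemize}
This proves the claim.

Now choose $\theta_0\in R$ with $2\theta_0\notin T\Z$. Write an element of $(\theta_0+\Sigma)\setminus T\Z$ as $\theta_0$ plus a sum of elements of $R$. By the first rule, the summands in $T\Z$ can be absorbed into $\theta_0$. The claim then shows that the element is admissible. Since $\theta_0+\Sigma$ is either dense or equal to $r\Z$ with $r<T$, the numbers $\theta_\pm$ exist.

\textbf{Step 2: the case $R\subset\frac T2\Z$.} Here $r=T/2$ and $R=-R$. The set $R'=(R\setminus T\Z)+(R\cap T\Z)$ is symmetric, lies in $\frac T2+T\Z$ and generates $\frac T2\Z$. Its elements are admissible by the first rule. By the third rule, the set of admissible numbers is invariant under translation by $2R'$, and hence by $T\Z$. We may therefore take $\theta_\pm=\pm T/2$.

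\textbf{Step 3: the solution.} Let $F_\pm$ be the finite sets that belong to $\theta_\pm$. Choose $d$ outside the countable set $\langle R\rangle+T\Z$ such that $\max\{\theta_+,-\theta_-\}<d<T$. Put $P=(F_+\cup(d+F_-))+T\Z$. Then
\[
\Phi=(I+E_{0,\theta_+})(I-E_{d,\theta_-})=I+E_{0,\theta_+}-E_{d,\theta_-}\in\mathcal G.
\]
Let $y$ be the indicator function of $P\cap(0,d]$. The points $\theta_+$ and $d+\theta_-$ lie in $(0,d)$, and $d<T$. Hence $E_{0,\theta_+}y$ and $E_{d,\theta_-}y$ are the indicator functions of $\{0\}$ and $\{d\}$, respectively. Thus $\Phi y$ is the indicator function of $P\cap[0,d)$, which is $Uy$. Lemma~\ref{lem:window} completes the proof.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:shifts}
Let $n\geq1$ and $T>0$, and let $R$ be finite with $0\in R$ and $\min R<0<\max R$. If $n=1$ and $\langle R\rangle=\frac T2\Z$, assume that $R=-R$. Then the following statements are equivalent:
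\begin{enumerate}
\item $\langle R\rangle=r\Z$ for some $r\ge nT$.
\item No $T$-periodic system \eqref{MR} of dimension $n$ is degenerate.
\item No such system with smooth coefficients is degenerate.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:coarse} and Lemma~\ref{lem:decay}, it suffices to assume that the first statement fails and to construct a smooth system with a nonzero rapidly decaying solution. For $n=1$, this is Proposition~\ref{prop:short}. Let $n\geq2$.

If $\langle R\rangle$ is dense, or if $\langle R\rangle=r\Z$ with $r<nT$ and $r\ne nT/2$, we apply Proposition~\ref{prop:short} with period $nT$, followed by Lemma~\ref{lem:fold}. If $r=nT/2$ and $n\ge3$, then $(n-1)T/2<r<(n-1)T$. We therefore use the previous case in dimension $n-1$, and append the equation $\dot x_n=0$.

It remains to treat $n=2$ and $r=T$. Take $P=T\Z$, so that $E_{0,\theta}=U^{\theta/T}$. Apply Lemma~\ref{lem:contour} with
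\[
Y=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad D_\theta=\begin{pmatrix}0&0\\0&U^{\theta/T}\end{pmatrix}\quad(\theta\in R).
\]
Since $\Sigma=T\Z$, the lemma gives $I+(U+U^{-1})Y\in\mathcal G$. Constant rotations belong to $\mathcal G$ because $0\in R$. Hence
\[
\Phi=\begin{pmatrix}1&U+U^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}U+U^{-1}&-1\\1&0\end{pmatrix}\in\mathcal G.
\]
For any nonzero, finitely supported scalar sequence $v$, the vector $y=(Uv,v)$ satisfies $\Phi y=Uy$. Lemma~\ref{lem:window} completes the proof.
\end{proof}

\begin{remark}\label{rem:smoothreal}
Suppose that $\pm r\in R$ and $r<nT$. Then Step 3 of Proposition~\ref{prop:short} applies directly, with period $nT$, with $\theta_\pm=\pm r$ and with real controls. Together with Lemma~\ref{lem:fold}, this shows that the bound $r\geq nT$ is also sharp among systems \eqref{NN} with smooth real coefficients.\hfill$\lozenge$
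\end{remark}

\section{Conclusion and outlook}\label{sec:concl}
Discreteness of the Floquet spectrum is not automatic for equations of mixed type, even when the coefficients are analytic and the extreme coefficients are invertible. For shifts in $r\Z$, it is guaranteed exactly when $r\ge nT$. Below this threshold, the assumption $\rho(\Delta)\ne\emptyset$ of \cite{LdW} has to be checked for the equation at hand, for instance with Proposition~\ref{prop:small} or Theorem~\ref{thm:NN}.

Our methods leave the following three questions open:
\begin{enumerate}
\item Theorem~\ref{thm:shifts} omits the case $n=1$, $\langle R\rangle=\frac T2\Z$ and $R\ne-R$. If $\pm T/2\in R$, degenerate equations exist by Theorem~\ref{thm:main}. We do not know whether they exist for, say, $T=2$ and $R=\{-5,0,3\}$.
\item The analytic examples use a pair of shifts $\pm r$ with $r<nT$. Does Theorem~\ref{thm:shifts} remain true for analytic coefficients? The coefficients in Section~\ref{sec:analytic} are only shown to be holomorphic in a strip, so one may also ask whether a degenerate equation can have trigonometric polynomials as coefficients.
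\item Can a scalar equation with real-valued analytic coefficients be degenerate? For \eqref{NN}, Theorem~\ref{thm:NN} and time reversal show that both $A_+$ and $A_-$ would have to have zeros.
\end{enumerate}

\end{document}
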